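# On the uniform lower bound for collapsing Calabi-Yau fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yang Li's theorem that collapsing Calabi-Yau metrics have a uniform lower bound across the singular fibres, provided the fibre integrals of the volume form are bounded. One level set inequality yields both potential estimates, and a local holomorphic section replaces the fibrewise average. As applications, we prove the fibre diameter bound under the same hypothesis, and recover the Gromov-Hausdorff limits of a Lefschetz K3 fibration.

## 1 Introduction

We consider Ricci-flat Kähler metrics whose classes shrink the fibres of a holomorphic map. Let $(X,\omega_X)$ be a compact connected Kähler $n$-fold with a nowhere vanishing holomorphic $n$-form $\Omega$, and put $\mu=i^{n^2}\Omega\wedge\overline\Omega$. Let $f:X\to Y$ be a holomorphic surjection with connected fibres $X_y$ onto a Kähler manifold $(Y,\omega_Y)$ of dimension $0<m<n$. Write $k=n-m$, let $S$ be the set of critical values, and normalise $\int_{X_y}\omega_X^k=1$. For $0<t\le1$ set
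$$\omega_0=f^*\omega_Y,\qquad \omega_t=\omega_0+t\omega_X,$$
and let $\tilde\omega_t$ be the Ricci-flat metric in $[\omega_t]$. The positive constants $c,C$ are independent of $t$ and of the fibre.

Tosatti [To2] showed that $\tilde\omega_t$ and $\omega_t$ are uniformly equivalent over compact subsets of $Y\setminus S$. Li extended the lower bound to all of $X$ [Li1, Theorem 1.2], and our main purpose is to simplify his proof.

**Theorem 1.1** (Li; cf. Section 2). *Suppose that*
$$f_*\mu\le C\omega_Y^m. \tag{1}$$
*Then $\tilde\omega_t\ge c\,\omega_t$ on $X$ for all $0<t\le1$.*

The proof in [Li1], reviewed in [Li2], applies the Schwarz lemma twice, following [To2]. We keep this scheme but replace its three technical ingredients.

- The global potential bound was taken from the theory of degenerate Monge-Ampère equations [EGZ2, DP]. Later proofs use auxiliary Monge-Ampère equations [GPT, GSS1]. We instead regard $\tilde\omega_t$ as the background and $\omega_t$ as the unknown, so that the density is bounded.
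- The fibrewise potential bound used the diameter theorem of [RZ] and Moser iteration. Here the global and fibrewise bounds are two cases of Proposition 2.2, which is proved by a first order differential inequality.
- The fibrewise average of the potential need not be smooth along $S$. It required direct images of currents and a weak maximum principle. We observe that (1) forces $f$ to have local holomorphic sections everywhere. The potential is smooth along a section, so the ordinary maximum principle applies.

The inputs are Yau's theorem, the Chern-Lu inequality, Bishop-Gromov comparison, and the isoperimetric inequality for nonnegative Ricci curvature. The earlier proof also uses all four, the last in the form of Sobolev and Poincaré bounds.

The same estimates give the geometric conclusions of [Li1, Theorems 1.5 and 1.6], without the conjectural Hölder estimate assumed there.

**Theorem 1.2** (cf. Section 3). *Assume (1), and write $g_t=t^{-1}\tilde\omega_t$. Any two points of any fibre are joined inside that fibre by a path of $g_t$-length at most $C$. Moreover,*
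$$\operatorname{Vol}_{g_t}B_{g_t}(P,R)\ge c\min(R^{2m},R^{2n})\qquad(P\in X,\ 0<R\le t^{-1/2}). \tag{2}$$

**Theorem 1.3** (cf. Sections 4 and 5). *Let $f$ be a Lefschetz K3 fibration of a threefold, and let $\theta_y$ be the smooth or orbifold Calabi-Yau metric on $X_y$ in the class of $\omega_X$. Then (1) and (2) hold, and as $t\to0$:*

- *$g_t|_{X_y}\to\theta_y$ smoothly away from the critical points, uniformly in $y$.*
- *For $P\in X_y$, the pointed Gromov-Hausdorff limit of $(X,g_t,P)$ is the product of $(X_y,\theta_y)$ and a flat $\mathbb C$.*
- *The Gromov-Hausdorff limit of $(X,\tilde\omega_t)$ is $Y$ with the generalised Kähler-Einstein metric $\tilde\omega_0=\big(\int_Y\omega_Y/\int_X\mu\big)f_*\mu$.*

**Remark.** For projective fibrations over a curve with canonical fibres, the extrinsic diameter bound is due to Li [Li2], and the intrinsic bound to Guo-Phong-Song-Sturm [GPSS, Theorem 11.1]. See [GSS2] for a short proof of the related Sobolev inequality. Theorem 1.2 allows a base of any dimension and needs no projectivity. The conclusions of Theorem 1.3 are known from [Li1, Li2, Li3, GTZ]. We do not treat the convergence rates in [Li1], or its separate diameter theorem for $L^p$ densities on a fixed manifold.

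## 2 The lower bound on the metric

We write $d^c=\frac i2(\bar\partial-\partial)$, and $\omega_E$ for the Euclidean form in a chart.

### 2.1 Consequences of the volume condition

Call $x\in X$ *regular* if $df_x$ is surjective.

**Lemma 2.1.** *Under (1), the regular points are dense in every fibre.*

*Proof.* Every component of $X_y$ has dimension at least $k$, so every nonempty open subset of $X_y$ contains a $k$-dimensional complex submanifold. Choose polydisc coordinates $(z,w)\in\mathbb D^k\times\mathbb D^m$ in which it is $\{w=0\}$, and centre coordinates on $Y$ at $y$. Then
$$r^{-1}f(z,rw)\to \partial_wf(z,0)\,w\qquad(r\to0).$$
By (1), the set $\{|f|<r\}$ has volume at most $Cr^{2m}$. Rescaling $w$ and applying Fatou's lemma, we find that
$$\{(z,w)\in\mathbb D^k\times\mathbb C^m:\ |\partial_wf(z,0)\,w|<1\}$$
has finite volume. Hence $\partial_wf(z,0)$ is invertible for almost every $z$. ∎

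By compactness of $Y$, we can fix finitely many *product charts* $B\times D\subset X$ on which $f(z,y)=y$. Here $B\subset\mathbb C^k$ and $D\subset Y$ are coordinate unit balls, the charts extend past their closures, and the half balls $\frac12D$ cover $Y$. Each chart gives a holomorphic section $\sigma(y)=(0,y)$.

On the regular part of $X_y$, define a volume form $\mu_y$ by $\mu=\mu_y\wedge\omega_0^m$, and let $F(y)$ be its mass. Condition (1) says that $F\le C$ on $Y\setminus S$. For $y\notin S$, Yau's theorem [Y] gives a Ricci-flat metric $\theta_y\in[\omega_X|_{X_y}]$ with $\theta_y^k=\mu_y/F(y)$. Since $\omega_X^k\wedge\omega_0^m\le C\mu$, we have
$$\omega_X^k|_{X_y}\le C\mu_y\le C\theta_y^k. \tag{3}$$

### 2.2 An oscillation estimate

We use the following classical inequality [BBG]. Let $M$ be a compact connected Riemannian manifold of real dimension $2N$ with $\operatorname{Ric}\ge0$. Let $\nu$ and $dA$ be its volume and hypersurface measures, both divided by $\operatorname{Vol}M$. Then every smooth domain $E$ satisfies
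$$\int_{\partial E}dA\ge\frac{c(N)}{\operatorname{diam}M}\min\big(\nu(E),1-\nu(E)\big)^{1-\frac1{2N}}. \tag{4}$$

**Proposition 2.2.** *Let $(M,\theta)$ be a compact connected Ricci-flat Kähler $N$-fold, with normalised volume measure $\nu$. Suppose that on some holomorphic coordinate unit ball $B$,*
$$\nu\ge K^{-1}\omega_E^N,\qquad\int_B\theta\wedge\omega_E^{N-1}\le K. \tag{5}$$
*Then $\operatorname{diam}(M,\theta)\le C(N,K)$. If $\alpha=\theta+dd^cv$ is a Kähler form with $\alpha^N\le K\theta^N$, then also $\operatorname{osc}v\le C(N,K)$.*

*Proof.* Let $p,q$ realise the diameter, put $\rho=d_\theta(p,\cdot)$, and let $a$ be the Euclidean mean of $\rho$ on $B$. After possibly exchanging $p$ and $q$, we have $a\ge\frac12\operatorname{diam}M$.

Since $|d\rho|_{\omega_E}^2\le C\operatorname{Tr}_{\omega_E}\theta$, the Euclidean Poincaré inequality and (5) give $\int_B|\rho-a|^2\omega_E^N\le C$. Thus $|\rho-a|<L$ on half of $B$, for some $L=L(N,K)$. If $a>L$, then (5) and Bishop-Gromov comparison give
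$$c\le\nu\{|\rho-a|<L\}\le1-\Big(\frac{a-L}{a+L}\Big)^{2N}\le\frac{4NL}a.$$
This bounds the diameter.

Now put $V(s)=\nu\{v<s\}$ and $W=\min(V,1-V)$. For a regular value $s\in(\min v,\max v)$, Stokes' theorem gives
$$\int_{\{v=s\}}d^cv\wedge\sum_{j=0}^{N-1}\alpha^j\wedge\theta^{N-1-j}
=\int_{\{v<s\}}(\alpha^N-\theta^N)=\int_{\{v>s\}}(\theta^N-\alpha^N).$$
Every term on the left is nonnegative. Keeping only $j=0$, we get $\int_{\{v=s\}}|\nabla v|\,dA\le CW$. By (4), Cauchy-Schwarz and the coarea formula,
$$cW^{2-\frac1N}\le\int_{\{v=s\}}|\nabla v|\,dA\int_{\{v=s\}}\frac{dA}{|\nabla v|}\le CW\,V'.$$
So $1\le CW^{\frac1N-1}V'$ for almost every $s\in(\min v,\max v)$. As $V$ is increasing, integration yields
$$\operatorname{osc}v\le C\int_0^1\min(x,1-x)^{\frac1N-1}dx\le C.\qquad ∎$$

**Remark.** The diameter argument is a version of those in [To1, RZ, LT]. The oscillation argument combines Yau's integration by parts with the level set method of Maz'ya and Talenti [Ta]. Ricci-flat backgrounds were used for potential estimates on the fibres in [RZ, Li1]. We use one on the collapsing total space as well, which is possible because (4) involves only normalised measures.

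### 2.3 The proof of Theorem 1.1

Write $\tilde\omega_t=\omega_t+dd^c\phi$. Expanding $\omega_t^n$ and using $\omega_0^{m+1}=0$ gives
$$\omega_t^n\le Ct^k\mu,\qquad\tilde\omega_t^n=a_tt^k\mu,\qquad c\le a_t\le C, \tag{6}$$
where the constant $a_t$ is determined by integration. Set
$$\Delta=\operatorname{Tr}_{\tilde\omega_t}dd^c,\qquad\tau_0=\operatorname{Tr}_{\tilde\omega_t}\omega_0,\qquad\tau_1=\operatorname{Tr}_{\tilde\omega_t}\omega_X,$$
so that $\Delta\phi=n-\tau_0-t\tau_1$. Since $\tilde\omega_t$ is Ricci-flat, the Chern-Lu inequality [Lu] for $f$ and for the identity map reads
$$\Delta\log\tau_j\ge-(\Lambda-1)\tau_j\qquad\text{where }\tau_j>0. \tag{7}$$
Here $\Lambda\ge1$ depends only on the curvatures of $\omega_Y$ and $\omega_X$.

*Step 1: the base directions.* The metric $\theta=\tilde\omega_t$ satisfies (5) uniformly on a fixed ball in $X$, because $\nu=\mu/\int_X\mu$ and
$$\int_X\tilde\omega_t\wedge\omega_X^{n-1}=\int_X\omega_t\wedge\omega_X^{n-1}\le C.$$
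By (6), Proposition 2.2 applies to $\alpha=\omega_t$ and gives $\operatorname{osc}_X\phi\le C$. By (7),
$$\Delta(\log\tau_0-\Lambda\phi)\ge\tau_0-\Lambda n.$$
Evaluating at a maximum of $\tau_0e^{-\Lambda\phi}$, we conclude that $\tau_0\le C$ on $X$.

*Step 2: the oscillation on fibres.* Step 1 gives $\tilde\omega_t^k\wedge\omega_0^m\le C\tilde\omega_t^n$, that is,
$$(t^{-1}\tilde\omega_t)^k|_{X_y}\le C\mu_y. \tag{8}$$
For $y\notin S$, the metric $\theta_y$ satisfies (5) uniformly on a slice $B\times\{y\}$ of a product chart. This follows from (3) and $\int_{X_y}\theta_y\wedge\omega_X^{k-1}=1$. By (3) and (8), Proposition 2.2 applies both to $\omega_X|_{X_y}$ and to $t^{-1}\tilde\omega_t|_{X_y}$. Their potentials relative to $\theta_y$ differ by $\phi/t$, so
$$\operatorname{osc}_{X_y}\phi\le Ct. \tag{9}$$

*Step 3: all directions.* Take one of the sections $\sigma:D\to X$. On $f^{-1}(D)$ define the smooth functions
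$$w=\phi-\phi\circ\sigma\circ f,\qquad\eta=1-|f|^2.$$
By (9), $|w|\le Ct$ on the smooth fibres, and hence everywhere by density. In particular (9) holds on singular fibres too.

We have $dd^c(\phi\circ\sigma)\ge-\sigma^*\omega_t\ge-C\omega_Y$ and $dd^c\log\eta\ge-C\eta^{-2}\omega_0$. As $\tau_0\le C$, it follows that
$$\Delta w\le C-t\tau_1,\qquad\Delta\log\eta\ge-C\eta^{-2}.$$
The function $Q=\log(t\eta^2\tau_1)-\Lambda w/t$ tends to $-\infty$ at the boundary of $f^{-1}(D)$. At its maximum, (7) gives
$$0\ge\Delta Q\ge\tau_1-Ct^{-1}-C\eta^{-2},$$
so $t\eta^2\tau_1\le C$ there. Since $|w|\le Ct$, we get $Q\le C$ everywhere, and therefore $t\tau_1\le C$ over $\frac12D$.

The half balls cover $Y$, so $\operatorname{Tr}_{\tilde\omega_t}\omega_t=\tau_0+t\tau_1\le C$ on $X$. This proves Theorem 1.1. ∎

As in [Li1], an upper bound follows away from the critical points. Put $H=\omega_X^k\wedge\omega_0^m/\omega_X^n$. The eigenvalues of $\tilde\omega_t$ relative to $\omega_t$ are at least $c$, and their product is at most $C/H$. Hence
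$$c\,\omega_t\le\tilde\omega_t\le CH^{-1}\omega_t. \tag{10}$$

## 3 Diameter estimates

### 3.1 A general bound

**Proposition 3.1.** *In Proposition 2.2, one also has $\operatorname{diam}(M,\alpha)\le C(N,K)$.*

The proof combines a Chern-Levine-Nirenberg integration by parts, in the spirit of Vu [V], with the usual derivation of volume lower bounds from a Sobolev inequality, due to Carron and Akutagawa.

*Proof.* Add a constant so that $|v|\le C$. For a Lipschitz function $\chi$ and $T=\theta^j\wedge\alpha^{N-1-j}$, integration by parts and Cauchy-Schwarz give
$$\int\chi^2e^{-v}(\theta-\alpha)\wedge T=\int e^{-v}(2\chi\,d\chi-\chi^2dv)\wedge d^cv\wedge T\le\int e^{-v}d\chi\wedge d^c\chi\wedge T.$$
Let $B_r$ denote the $\alpha$-balls about a given point, and put
$$I_j(r)=\int_{B_r}\theta^j\wedge\alpha^{N-j}\Big/\int_M\theta^N.$$
Take $0\le\chi\le1$ supported in $B_{2r}$ and equal to $1$ on $B_r$, with $d\chi\wedge d^c\chi\le Cr^{-2}\alpha$. Then
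$$I_{j+1}(r)\le Cr^{-2}I_j(2r)\quad(r\le1),\qquad I_0\le KI_N. \tag{11}$$

Put $\gamma=1-\frac1{2N}$. By the coarea formula, (4) implies the Sobolev inequality
$$\|\chi\|_{L^{1/\gamma}(\nu)}\le C\int(\chi+|\nabla\chi|_\theta)\,d\nu.$$
Since $|\nabla\chi|_\theta\le Cr^{-1}(1+\operatorname{Tr}_\theta\alpha)$, this and (11) give, for $r\le2^{-N}$,
$$I_N(r)^\gamma\le Cr^{-1}\big(I_N(2r)+I_{N-1}(2r)\big)\le Cr^{1-2N}I_N(2^Nr).$$
Thus $b_l=-\log I_N(2^{-Nl})$ satisfies $b_l\le\gamma b_{l+1}+C(l+1)$. The metrics are smooth, so $b_l$ grows at most linearly and $\gamma^lb_l\to0$. Iterating gives $b_0\le C$.

Every unit $\alpha$-ball therefore has $\nu$-measure at least $c$. Since $\nu(M)=1$, placing disjoint unit balls along a minimal geodesic bounds its length. ∎

### 3.2 The proof of Theorem 1.2

On smooth fibres, apply Proposition 3.1 to $\theta_y$ and $g_t|_{X_y}$, as in Step 2.

For $y\in S$, fix $t$ and take $y_j\to y$ outside $S$. By Lemma 2.1 and the implicit function theorem, any two points of $X_y$ are limits of points of $X_{y_j}$. Join the latter by paths in $X_{y_j}$ of length at most $C$. The Arzelà-Ascoli theorem gives a limit path in $X_y$ with the same bound.

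By (10), our sections satisfy $\sigma^*\tilde\omega_t\le C\omega_Y$. Moving along fibres and along these finitely many sections, we obtain
$$d_{\tilde\omega_t}(x,x')\le C\sqrt t+C\,d_{\omega_Y}(f(x),f(x')). \tag{12}$$
For $1\le R\le t^{-1/2}$, the ball $B_{g_t}(P,CR)$ therefore contains the preimage of $B_{\omega_Y}(f(P),R\sqrt t)$. This preimage has volume at least $cR^{2m}$, since $g_t^n=a_tt^{-m}\mu$ and $F\ge c$ by (3). Bishop-Gromov comparison now gives (2). ∎

## 4 Limits at the scale of the fibres

From now on $f$ is a Lefschetz K3 fibration. Let $U_\epsilon$ be the $\epsilon$-neighbourhood of its finitely many critical points with respect to $\omega_X$.

Near a critical point we can write $f=z_1^2+z_2^2+z_3^2$, and $\mu_y\le C|z|^{-2}\omega_X^2$. The fibre has volume at most $Cr^4$ in $\{|z|<r\}$, because its projections to the coordinate planes have degree two. Summing over dyadic shells gives
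$$\mu_y(U_\epsilon)\le C\epsilon^2. \tag{13}$$
Hence $F$ is continuous and positive on $Y$, and (1) holds. Also $a_t\to a_0=3\int_Y\omega_Y/\int_X\mu$, and $\tilde\omega_0=\frac{a_0}3F\omega_Y$.

We use two standard facts about a smooth or nodal K3 fibre.

- Its regular part $X_y^{\rm reg}$ has no nonzero holomorphic vector field. Indeed, contraction with the holomorphic volume form gives a 1-form, which extends to the K3 resolution and so vanishes.
- The metric $\theta_y$ is the only Kähler form $\omega_X+dd^c\psi$ on $X_y^{\rm reg}$ with $\psi$ bounded and volume form $\mu_y/F(y)$ [EGZ1].

### 4.1 Smooth convergence

Fix $o\in Y$ and a coordinate $y$ centred there, with $\tilde\omega_0=i\,dy\wedge d\bar y$ at $o$. Given any sequences $t\to0$ and $y_t\to0$, set
$$u=(f-y_t)/\sqrt t,\qquad\omega_{\mathbb C}=i\,du\wedge d\bar u.$$
Lifting rays from $o$ horizontally with respect to $\omega_X$ trivialises $f$ near each compact subset of $X_o^{\rm reg}$. With $u$ as the second coordinate, this embeds any compact subset of $Z=X_o^{\rm reg}\times\mathbb C$ in $X$ for small $t$. We use these identifications below.

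**Proposition 4.1.** *The metrics $g_t$ converge to $\theta_o+\omega_{\mathbb C}$ in $C^\infty_{\rm loc}(Z)$.*

*Proof.* In holomorphic coordinates $(z,u)$ near a regular point, (10) shows that $g_t$ is uniformly equivalent to $\omega_E$. Ricci-flat Kähler metrics with this property have interior bounds of all orders, by the Calabi or Evans-Krylov estimate. A subsequence therefore converges smoothly to a Kähler metric $g$ on $Z$, and it suffices to identify $g$.

As in [Li1], we show that $\partial u$ is parallel. Here a logarithmic cutoff is enough. Bochner's formula, Step 1 and (1) give
$$\Delta_{g_t}|\partial u|^2=|\nabla\partial u|^2,\qquad|\partial u|\le C,\qquad u_*g_t^3\le C\omega_{\mathbb C}.$$
Let $\chi$ equal $1$ for $|u|\le R$, vanish for $|u|\ge R^2$, and be linear in $\log|u|$ in between. For small $t$, integration by parts and Cauchy-Schwarz give
$$\int\chi^2|\nabla\partial u|^2g_t^3\le C\int|\partial\chi|^2|\partial u|^2g_t^3\le\frac C{\log R}.$$
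Letting $t\to0$ and then $R\to\infty$ shows that $\partial u$ is $g$-parallel.

The $(1,0)$ vector field dual to $d\bar u$ is then parallel, hence holomorphic, so its component along $X_o^{\rm reg}$ vanishes. The two factors of $Z$ are thus orthogonal, and $g=\beta+\lambda\omega_{\mathbb C}$ with $\lambda$ constant. Since $g$ is closed, the fibre metric $\beta$ is independent of $u$.

Passing to the limit in (6) gives $\lambda\beta^2=\mu_o/F(o)$. By (8) and (13) no fibre volume is lost at the nodes, so $\int\beta^2=1$ and $\lambda=1$. By (9) and elliptic regularity, the functions $t^{-1}\phi|_{X_{y_t}}$ subconverge, after adding constants, to a bounded $\psi$ with $\beta=\omega_X+dd^c\psi$. Hence $\beta=\theta_o$. ∎

Taking $y_t=0$ gives the first assertion of Theorem 1.3 on each fibre. Next, if $y_j\to o$, choose $t_j\to0$ so that $g_{t_j}|_{X_{y_j}}$ is within $1/j$ of $\theta_{y_j}$ in $C^j$ outside $U_{1/j}$. The proposition then shows that $\theta_{y_j}\to\theta_o$ locally smoothly. Since the sequences in the proposition are arbitrary and $Y$ is compact, the convergence is uniform in $y$.

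### 4.2 The Gromov-Hausdorff limit near a fibre

Take $y_t=0$ and $P\in X_o$. By (13),
$$\operatorname{Vol}_{g_t}\big(U_\epsilon\cap\{|u|\le R\}\big)\le CR^2\epsilon^2. \tag{14}$$

We first exclude shortcuts through the nodes (compare [Li2, Section 2.5]). The segment inequality [CC, Theorem 2.11] states that on a complete manifold with $\operatorname{Ric}\ge0$, for $h\ge0$ and bounded open sets $E,E'$,
$$\int_{E\times E'}\Big(\int_{\gamma_{pq}}h\Big)\,dp\,dq\le C\operatorname{diam}(E\cup E')\,(\operatorname{Vol}E+\operatorname{Vol}E')\int h.$$
Here $\gamma_{pq}$ is the minimal geodesic, unique for almost every pair, and $C$ depends only on the dimension.

Fix $x,x'\in Z$, and let $E,E'$ be the $g_t$-balls of small radius $\delta$ about them. Minimal geodesics from $E$ to $E'$ have bounded length, so they stay in a fixed region $\{|u|\le R\}$. For small $\epsilon$, any that meets $U_\epsilon$ has length at least $c\epsilon$ in $U_{2\epsilon}$, because $g_t\ge c\,\omega_X$.

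Take $h$ to be the indicator function of $U_{2\epsilon}\cap\{|u|\le R\}$. By (14), the pairs whose geodesic meets $U_\epsilon$ have measure $O(\epsilon)$, uniformly in $t$. By (2), we can therefore fix $\epsilon$, independent of $t$, such that some minimal geodesic from $E$ to $E'$ avoids $U_\epsilon$. It lies in a fixed compact subset of $Z$, so Proposition 4.1 gives
$$\liminf d_{g_t}(x,x')\ge d_g(x,x')-4\delta.$$
The same proposition gives $\limsup d_{g_t}\le d_g$. Hence $d_{g_t}\to d_g$ on $Z$, locally uniformly by equicontinuity.

Finally, given $R$ and $\delta$, (2) and (14) provide $\epsilon$ such that no $\delta$-ball centred in $B_{g_t}(P,R)$ is contained in $U_\epsilon$. So a fixed compact subset of $Z$ comes within $\delta$ of every point of $B_{g_t}(P,R)$. The pointed limit is therefore the completion of $(Z,g)$, which is the orbifold $X_o\times\mathbb C$. The base point converges to $(P,0)$, since the maps $(\mathrm{id},u)$ into $(X,\omega_X)\times\mathbb C$ are uniformly Lipschitz by Theorem 1.1.

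## 5 The limit at the scale of the base

Proposition 4.1, applied with $y_t=f(x_t)$ for convergent sequences $x_t$, shows that $\operatorname{Tr}_{\tilde\omega_t}f^*\tilde\omega_0\to1$ uniformly away from the critical points. Remove discs of radius $\epsilon$ about the points of $S$. Over their complement, $df$ multiplies the lengths of $\tilde\omega_t$-horizontal vectors by $1+o(1)$. By (12), the preimage of each disc has diameter at most $C(\epsilon+\sqrt t)$.

Cut a path at its first entry into a disc and its last exit from that disc, and repeat on the remainder. This leaves arcs outside the discs, and at most $|S|$ arcs with both endpoints in a single disc. The same applies to paths in $X$ and the preimages of the discs.

Project or horizontally lift the arcs of the first kind, and replace the others by paths of length at most $C(\epsilon+\sqrt t)$. When lifting, finish with a path of length at most $C\sqrt t$ in the last fibre. This gives, uniformly in $x,x'\in X$,
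$$\big|d_{\tilde\omega_t}(x,x')-d_{\tilde\omega_0}(f(x),f(x'))\big|\le C\epsilon+o(1).$$
Since $f$ is surjective and $\epsilon$ is arbitrary, the proof of Theorem 1.3 is complete. ∎

## References

[BBG] P. Bérard, G. Besson, S. Gallot, *Sur une inégalité isopérimétrique qui généralise celle de Paul Lévy-Gromov*, Invent. Math. 80 (1985).

[CC] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[DP] J.-P. Demailly, N. Pali, *Degenerate complex Monge-Ampère equations over compact Kähler manifolds*, Internat. J. Math. 21 (2010).

[EGZ1] P. Eyssidieux, V. Guedj, A. Zeriahi, *Singular Kähler-Einstein metrics*, J. Amer. Math. Soc. 22 (2009).

[EGZ2] P. Eyssidieux, V. Guedj, A. Zeriahi, *A priori $L^\infty$-estimates for degenerate complex Monge-Ampère equations*, IMRN (2008).

[GPSS] B. Guo, D. H. Phong, J. Song, J. Sturm, *Diameter estimates in Kähler geometry*, Comm. Pure Appl. Math. 77 (2024).

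[GPT] B. Guo, D. H. Phong, F. Tong, *On $L^\infty$ estimates for complex Monge-Ampère equations*, Ann. of Math. 198 (2023).

[GSS1] B. Guo, J. Song, J. Sturm, *An elementary proof of Kołodziej's $L^\infty$-estimate*, arXiv:2612.34180.

[GSS2] B. Guo, J. Song, J. Sturm, *A short proof of the uniform Sobolev inequality on Kähler spaces*, arXiv:2612.34995.

[GTZ] M. Gross, V. Tosatti, Y. Zhang, *Gromov-Hausdorff collapsing of Calabi-Yau manifolds*, arXiv:1304.1820.

[Li1] Y. Li, *On collapsing Calabi-Yau fibrations*, arXiv:1706.10250.

[Li2] Y. Li, *Collapsing Calabi-Yau fibrations and uniform diameter bounds*, arXiv:2101.09787.

[Li3] Y. Li, *A gluing construction of collapsing Calabi-Yau metrics on K3 fibred 3-folds*, arXiv:1809.08120.

[LT] Y. Li, V. Tosatti, *Diameter bounds for degenerating Calabi-Yau metrics*, arXiv:2006.13068.

[Lu] Y.-C. Lu, *Holomorphic mappings of complex manifolds*, J. Differential Geom. 2 (1968).

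[RZ] X. Rong, Y. Zhang, *Continuity of extremal transitions and flops for Calabi-Yau manifolds*, arXiv:1012.2940.

[Ta] G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa 3 (1976).

[To1] V. Tosatti, *Limits of Calabi-Yau metrics when the Kähler class degenerates*, arXiv:0710.4579.

[To2] V. Tosatti, *Adiabatic limits of Ricci-flat Kähler metrics*, J. Differential Geom. 84 (2010).

[V] D.-V. Vu, *Uniform diameter and non-collapsing estimates for Kähler metrics*, J. Geom. Anal. 36 (2026).

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
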